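# The limit law of the height of random k-trees and Apollonian networks, uniformly in k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Frieze and Uehara found the height of random $k$-trees and $k$-Apollonian networks to within a factor $1+o(1)$, for fixed or slowly growing $k$. We determine its asymptotic distribution for every $k=k(n)$. For fixed $k$ there is a $\log\log n$ correction, and the fluctuations follow a discretised, randomly shifted Gumbel law. If $k\to\infty$ at any rate, the height is concentrated on two explicit values, and the rescaled step at which a given height is first reached is asymptotically exponential. We also determine the diameter to within an additive constant, uniformly in $k$ and $n$.

## 1. Introduction

We consider two sequences of graphs $G_n$ with a root $\rho$.

* **Random $k$-tree** ($k\ge2$). $G_1$ is a $k$-clique containing $\rho$. At each step, choose a uniform $k$-clique and a uniform $(k-1)$-subset of it, and join a new vertex to that subset.
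* **Random $k$-Apollonian network** ($k\ge3$). $G_0$ is an active $k$-clique containing $\rho$. At each step, join a new vertex to a uniform active $k$-clique. That clique becomes inactive, and the $k$ new $k$-cliques become active.

For $n\ge1$, let $H_n$ be the largest distance from $\rho$ in $G_n$, and let $D_n$ be the diameter.

### Previous results

Cooper, Frieze and Uehara [7] proved in both models that, with high probability (w.h.p.), $H_n\sim c_k\log n$ for fixed $k$. They also proved $H_n\sim\log n/(k\log2)$ when $k\to\infty$ and $k=o(\log^{1/3}n)$. First-order asymptotics for the Apollonian diameter were obtained independently by Ebrahimzadeh et al. [11] for $k=3$, and by Kolossváry, Komjáthy and Vágó [13] for all fixed $k$. To my knowledge, no sharper asymptotics were known for any $k\ge3$.

More is known for $k=2$, the preferential attachment tree. The first order is due to Pittel [17]. Pain and Sénizergues [16] found the $\log\log n$ term and proved tightness, for both height and diameter. Zhang [18] obtained this expansion, with tail and moment bounds, for general split trees, and left convergence in law along subsequences open. Such convergence is known for binary search trees; see Corre [8]. These results concern depth in a tree, and do not give graph distances when $k\ge3$.

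### New results

Put $(d,b)=(k-1,k)$ for $k$-trees and $(d,b)=(k,k-1)$ for Apollonian networks. Let $x>0$ be the unique solution of

$$\sum_{\ell=1}^d\log\frac{x+\ell}{\ell}=\sum_{\ell=1}^d\frac{x+b}{x+\ell},\tag{1}$$

and set

$$\theta=1+\frac xb,\qquad \gamma=\sum_{\ell=1}^d\frac b{x+\ell},\qquad \sigma^2=\sum_{\ell=1}^d\Big(\frac{x+b}{x+\ell}\Big)^2 .$$

The constant of [7] is $c_k=1/\gamma$. Define thresholds by $n_2=k$ and

$$n_h=k\,e^{\gamma(h-2)}\big(2\pi\sigma^2(h-2)^3\big)^{1/(2\theta)}\qquad(h\ge3).$$

Finally, consider a Yule tree, in which every individual gives birth at rate 1, and write $|v|$ for the depth of $v$. Let $W$ be the limit of the nonnegative martingale $W_t=e^{-2t}\sum_{v\text{ born by }t}2^{|v|}$, and put $\kappa=\sqrt\pi\,\mathbb E\sqrt W$.

Throughout, $C,c>0$ are absolute constants that may change from line to line.

**Theorem 1.** The following hold in both models.

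**(a)** For all $k$, $n\ge1$ and $h\ge2$,
$$\mathbb P(H_n\ge h)\le C(n/n_h)^c,\qquad \mathbb P(H_n<h\ \text{ or }\ D_n<2h-2)\le C(n_h/n)^c .$$

**(b)** For fixed $k$ there is a random variable $Z_k\in(0,\infty)$ such that
$$\lim_{n\to\infty}\ \sup_{h\ge2}\Big|\mathbb P(H_n<h)-\mathbb E\,e^{-Z_k(n/n_h)^\theta}\Big|=0 .$$

**(c)** We have $0<\kappa<\infty$, and
$$\lim_{k\to\infty}\ \sup_{n\ge1,\ h\ge3}\Big|\mathbb P(H_n<h)-e^{-\kappa n/n_h}\Big|=0 .$$

**Corollary 2.** Let $h_*\ge2$ minimise $|\log(n/n_h)|$. For all $n,k$ and integers $j\ge0$, with probability at least $1-Ce^{-ck(j+1)}$,

$$h_*-1-j\le H_n\le h_*+j,\qquad 2h_*-4-2j\le D_n\le2h_*+2j .$$

Thus $\mathbb EH_n=h_*+O(1)$, $\mathbb ED_n=2h_*+O(1)$, and both variances are bounded, all uniformly in $n$ and $k$. Moreover:

1. For fixed $k$, $\ h_*=\frac1\gamma\log n-\frac3{2\theta\gamma}\log\log n+O(1)$.
2. If $k\to\infty$, then $H_n\in\{h_*-1,h_*\}$ w.h.p. The relation $H_n\sim\log n/(k\log2)$ holds throughout $k=o(\log n)$. If instead $\log n/(k\log2)$ tends to a positive non-integer $L$, then $H_n=\lfloor L\rfloor+2$ w.h.p.

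For planar Apollonian networks, the two coefficients in item 1 are approximately $0.8342$ and $0.4872$. For fixed $h\ge3$ and $k\to\infty$, Lemma 3 below gives

$$n_h\sim k\,2^{k(h-2)}(4\pi k)^{-(h-3)/4}(h-2)^{3/4}.$$

### Method and credit

We use the clique types of [7] and a continuous-time embedding as in [17] to obtain an exact branching random walk. Part (b) rests on Aïdékon's theorem [3]. That theorem is not uniform in the reproduction law, so most of the work goes into (a) and (c).

For these we use Lyons' spine [15], the cyclic-shift argument as used in [1, 2], and Aïdékon's strategy of proving a sharp tail estimate first. The key point is that extremal individuals stop forming clusters as $k\to\infty$. A similar effect occurs in the models of Kistler and Schmidt [12] and Belloum [6].

## 2. The branching structure

### 2.1 Constants

**Lemma 3.** Equation (1) has a unique positive root, and $\sigma^2\ge k-1$. As $k\to\infty$,

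$$x=b+O(\log k),\qquad \sigma^2\sim2k,\qquad\gamma=k\log2-\tfrac14\log(4\pi k)+O(k^{-1}\log^2k).$$

In particular $\theta\to2$, $\inf_k\theta>1$ and $\gamma\ge ck$.

*Proof.* Put $f(y)=\sum_{\ell\le d}\log(1+y/\ell)$ and $g(y)=f(y)-(y+b)f'(y)$. Then $g(0)<0$, $g(\infty)=\infty$ and $g'(y)=(y+b)\sum_\ell(y+\ell)^{-2}>0$. So the root is unique. The first $k-1$ terms of $\sigma^2$ are at least 1.

By Stirling's formula,
$$f(b)=\log\binom{2k-1}k=2k\log2-\tfrac12\log(4\pi k)+O(1/k).$$
Also $2bf'(b)=2k\log2+O(1)$, so $g(b)=O(\log k)$. Since $g'\ge c$ on $[b/2,2b]$, we get $x=b+O(\log k)$, and hence $\sigma^2\sim2k$.

Finally, $\gamma$ is the value at $y=x$ of $bf(y)/(y+b)$. The derivative of this function is $-bg(y)/(y+b)^2$, which is $O(k^{-1}\log k)$ between $b$ and $x$. ∎

### 2.2 Continuous time

Call the added vertices *individuals*. In the $k$-tree, also count one non-root vertex of $G_1$ as an individual, attached to the rest of $G_1$. Then $G_n$ has $n$ individuals.

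The *base* of an individual $v$ is the $d$-clique to which it was attached. The individual has $k$ *slots*: the $d$ cliques obtained by replacing one vertex of its base by $v$, and, in the $k$-tree, the base itself.

From the birth of $v$, its slots independently produce children, each child having the slot as its base. In the $k$-tree, a slot produces children as a Poisson process of rate $1/b$. In the Apollonian network, it produces a single child after an exponential time of rate $1/b$. If $0=t_1<t_2<\cdots$ are the birth times, the graph at time $t_n$ is $G_n$.

The *level* of a vertex is its distance from $\rho$. Attaching a vertex to a clique does not change existing distances. The *type* of $v$ is the number $\ell\in\{1,\dots,d\}$ of vertices of its base that lie one level below $v$. The other base vertices have the same level as $v$. Therefore:

* $k-\ell$ slots of $v$ produce children of the same level and type.
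* The other $\ell$ slots, called *lowering*, produce children of the same level and of type $\ell-1$ if $\ell\ge2$. If $\ell=1$, they produce children of the next level and of type $d$. We call these children *founders*.

We also run this branching process from an ancestor of arbitrary type. A founder $j$ levels above the ancestor is said to be in *generation* $j$. Let $T^{(\ell)}_N$ be the first birth time of a generation-$N$ founder when the ancestor has type $\ell$. Write $T_N=T^{(d)}_N$ and $T_0=0$.

In the graph, the first individual has level 1 and type 1. Let $s_1<s_2<\cdots$ be the birth times of the level-2 founders. Then

$$H_n\ge N+2\iff\min_i\,(s_i+T_{N,i})\le t_n,\tag{2}$$

where the $T_{N,i}$ are independent copies of $T_N$, independent of the reproduction of the level-1 individuals.

Both the total population and the level-1 population are pure birth processes with rate $\alpha(m+\eta)$ in state $m$, for some $\eta\in[0,1]$. Here $\alpha=1$ for the total population and $\alpha=1-1/b$ for level 1. Such a process reaches $m$ at time
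$$\tau_m=\alpha^{-1}\sum_{i<m}\frac{E_i}{i+\eta},$$
where the $E_i$ are independent standard exponentials. Kolmogorov's convergence theorem and maximal inequality, and exponential moments of order $\pm\frac12$, give the following uniformly in $\eta$:

$$\begin{gathered}\alpha\tau_m-\log m\ \text{ converges a.s.},\qquad \mathbb P(|\alpha\tau_m-\log m|>y)\le Ce^{-y/2},\\ \sup_{m\ge u}|\alpha(\tau_m-\tau_u)-\log(m/u)|\to0\ \text{ in probability as }u\to\infty .\end{gathered}\tag{3}$$

### 2.3 The spine

Give the ancestor a *potential* $V=z$. If a parent of type $\ell$ has a child at age $t$, set

$$V(\text{child})=V(\text{parent})+\theta t-\mathbf 1_{\{\text{lowering slot}\}}\log\frac{x+\ell}\ell .$$

In both models, the birth intensity of one slot multiplied by $e^{-\theta t}$ is $b^{-1}e^{-(x+k)t/b}\,dt$. This has mass $1/(x+k)$. So weighting each child by $e^{V(\text{parent})-V(\text{child})}$ turns the birth intensity into a probability measure. Under it, the slot is lowering with probability $(x+\ell)/(x+k)$, and the age is an independent exponential of rate $(x+k)/b$.

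Iterating gives a Markov line of descent, the *spine*. We write $\hat{\mathbb P}$ for its law, $w_0$ for the ancestor, and $w_j$ for its generation-$j$ founder. By construction, for nonnegative $F$,

$$\mathbb E\sum_{u\text{ founder in generation }j}F(\text{line of }u)=\hat{\mathbb E}\big[e^{V(w_j)-z}F(\text{line of }w_j)\big].\tag{4}$$

Formula (4) remains valid when $F$ also depends on the rest of the population, if we give the spine individuals further children as follows. In the $k$-tree, all slots carry independent Poisson processes, by Mecke's formula. In the Apollonian network, the slots not used by the spine reproduce as usual. Children off the spine have ordinary descendants. In particular:

> **(S)** Given the spine, the population branching off at a spine individual is distributed as a subpopulation of the descendants of an ordinary individual with the same type and potential.

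Call the part of the spine from $w_{j-1}$ up to but excluding $w_j$, with the steps leaving these individuals, *block* $j$. Blocks are independent. For each type $\ell$ that a block visits, the number of individuals of that type is geometric with mean $(x+k)/(x+\ell)$. The total time spent in that type is exponential with rate $(x+\ell)/b$. The corresponding increments of $V$ are independent and distributed as

$$\xi_\ell=\frac{x+b}{x+\ell}E_\ell-\log\frac{x+\ell}\ell .$$

Thus the increment from a spine individual of type $\ell$ to the next founder has the law of $R_\ell=\xi_1+\dots+\xi_\ell$. By (1), $\mathbb ER_d=0$, and $\operatorname{Var}R_d=\sigma^2$.

For an ancestor of type $d-r$, a generation-$N$ founder born at time $t$ has potential

$$z+\theta(t-\gamma N)+\delta_r,\qquad\text{where }\ \delta_r=\sum_{\ell=d-r+1}^d\log\frac{x+\ell}\ell .\tag{5}$$

For fixed $r$, we have $\delta_r\to r\log2$ as $k\to\infty$.

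## 3. A uniform ballot estimate

For $N\ge1$ put

$$a=\log\big(\sigma\sqrt{2\pi}\,N^{3/2}\big),\qquad\mu=a/N,\qquad\beta_N=\gamma N+a/\theta .$$

With $\beta_0=0$, we have $n_{N+2}=ke^{\beta_N}$. Using $\sigma^2\ge k-1$ and the convexity bound $N^{j/N}\le1+j$, we get

$$0<\mu\le C+\log\sigma,\qquad\frac{\mu\sqrt N}\sigma\to0\ \text{ as }kN\to\infty,\qquad e^{j\mu}\le C\sigma j^{3/2}\quad(1\le j\le N).\tag{6}$$

Sums of independent variables $\xi_\ell$ have log-concave densities. We use the following standard facts about a variable $X$ with a log-concave density.

* Its density is at most $(\operatorname{Var}X)^{-1/2}$, and $\mathbb P(X>\mathbb EX)\ge1/e$ [14].
* The function $y\mapsto\mathbb E[X-y\mid X>y]$ is nonincreasing [5].
* If such variables converge in law to a normal variable, their densities converge uniformly [9].

By Lyapunov's theorem, the last fact applies as $k\to\infty$ to the sum of $N$ copies of $R_d$ divided by $\sigma\sqrt N$, uniformly in $N\ge1$. It also applies to $R_{d-r}/\sigma$ for fixed $r$. We refer to this as the local limit theorem.

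Consider a walk started at $u$ with steps distributed as $R_d-\mu$. Let $K_m(u,v)$ be its density at $v$ at time $m$, on the event that it is nonnegative at times $1,\dots,m-1$.

**Lemma 4.** For $1\le m\le N$ and all real $u,v$,

$$K_m(u,v)\le\frac{C(1+u_+/\sigma)(1+v_+/\sigma)}{\sigma m^{3/2}} .$$

The bound also holds if the first step is distributed as $R_{d-r}-\mu$, provided $k\ge k_0(r)$. We write $K_m$ in this case too.

*Proof.* Let $S$ be a walk from 0 with steps distributed as $R_d-\mu$, or as its negative. For $y\ge0$, let $\tau$ be the first time that $y+S_m<0$, and put $q_m=\mathbb P(\tau>m)$. We first show, by a method from [10], that

$$q_m\le C(1+y/\sigma)m^{-1/2}\qquad(1\le m\le N).\tag{7}$$

By monotonicity we may replace the drift by $+\mu$. By (6) we may assume $\mu\le\sigma/(32\sqrt N)$, since (7) is trivial for the finitely many other pairs $(k,N)$.

Harris's inequality and the density bound give

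$$\mathbb E[y+S_m;\tau>m]\ge q_m\,\mathbb E(y+S_m)_+\ge\tfrac12q_m\,\mathbb E|S_m-m\mu|\ge q_m\sigma\sqrt m/8 .$$

By the first two log-concavity facts, the conditional mean overshoot at $\tau$ is at most $e\sigma/2\le2\sigma$. Optional stopping therefore gives
$$\mathbb E[y+S_m;\tau>m]\le y+2\sigma+\mu\sum_{i<m}q_i.$$
With $Q=\max_{1\le m\le N}q_m\sqrt m$, we obtain $Q/8\le y/\sigma+3+Q/16$. This proves (7).

We now split the walk into three pieces, as in [4]. For $m\ge3$, retain only the constraints on the first $\lfloor m/3\rfloor$ steps, read forwards from $u$, and on the last $\lfloor m/3\rfloor$ steps, read backwards from $v$. The sum of the middle steps has density at most $C/(\sigma\sqrt m)$. Applying (7) twice gives the bound. For $m\le2$, the density bound suffices.

For the modified first step, $\mathbb E|R_{d-r}|\le2\sigma$ and $\operatorname{Var}R_{d-r}\ge\sigma^2/4$ once $k\ge k_0(r)$. Use the density bound if $m=1$, and condition on the first step otherwise. ∎

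## 4. A uniform tail bound

In Sections 4 and 5 the ancestor has potential $z\ge0$ and type $d-r$, where either $r=0$ or $k\ge k_0(r)$. Call a generation-$N$ founder *fast* if its potential is at most $a$. By (5), the probability that a fast founder exists is

$$p(z)=\mathbb P\big(T_N^{(d-r)}\le\beta_N-(z+\delta_r)/\theta\big).$$

Along a line of descent, let $Y_j$ be the potential of the generation-$j$ founder minus $j\mu$, with $Y_0=z$. So "fast" means $Y_N\le0$. Put

$$\underline Y=\min_{0<j<N}Y_j,\qquad\mathcal G=\{\underline Y>0\},\qquad j_*=\min(j,N-j),$$

with $\min\emptyset=\infty$. A fast founder is *good* if its line satisfies $\mathcal G$, and *bad* otherwise.

Define a measure on spines by

$$\nu[F]=e^a\,\hat{\mathbb E}\big[e^{Y_N}F;\ Y_N\le0\big].$$

By (4), the number $\mathcal N$ of good founders has mean $e^{-z}\nu(\mathcal G)$. For $L\ge0$, Lemma 4 gives

$$\nu(\mathcal G,\ Y_N\le-L)=e^a\int_{-\infty}^{-L}e^vK_N(z,v)\,dv\le C(1+z/\sigma)e^{-L}.\tag{8}$$

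For $0<j<N$, splitting at time $j$ gives

$$\begin{aligned}\nu(\underline Y=Y_j\in dy)&=e^aK_j(z-y,0)\int_{-\infty}^0e^vK_{N-j}(0,v-y)\,dv\,dy\\&\le\frac{C(1+z)(1+|y|)^2}{\sigma j_*^{3/2}}\,dy .\end{aligned}\tag{9}$$

**Proposition 5.** The probability that a bad founder exists is at most $C\sigma^{-4/5}(1+z)e^{-z}$. Consequently $p(z)\le C(1+z)e^{-z}$.

*Proof.* For integers $i\ge0$ and $0<j<N$, let $P_{ij}$ be the probability that some fast founder has $\underline Y=Y_j\in(-i-1,-i]$. Counting these founders with (9) gives

$$P_{ij}\le C(1+z)(1+i)^2e^{-z}\,\sigma^{-1}j_*^{-3/2}.$$

Counting their generation-$j$ ancestors instead, with (4), (6) and Lemma 4, gives

$$P_{ij}\le\int_{-i-1}^{-i}e^{j\mu+y-z}K_j(z-y,0)\,dy\le C(1+z)(1+i)e^{-z}e^{-i}.$$

Take the geometric mean of the two bounds with weights $4/5$ and $1/5$. Since $(1+i)^2e^{-i/5}j_*^{-6/5}$ is summable uniformly in $N$, the first claim follows. Adding (8) with $L=0$ gives the second. ∎

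## 5. The sharp tail for large k

Divide each block into a *first part*, consisting of the individuals of type $>d/3$ and the steps leaving them, and a *second part*, consisting of the rest. The two parts are independent. For $\lambda>0$ define

$$A_j=\sum_{\substack{w\text{ in first part}\\\text{of block }j}}e^{-\lambda(V(w)-V(w_{j-1}))},\qquad B_j=\sum_{\substack{w\text{ in second part}\\\text{of block }j}}e^{-\lambda(V(w)-V(w_j))}.$$

**Lemma 6.** There is an absolute $\lambda\in(0,1/4)$ such that, for fixed $r$ and large $k$, uniformly in $j$ and $\ell$,

$$\hat{\mathbb E}A_j\le C,\qquad\hat{\mathbb E}B_j=o(1),\qquad\mathbb E(R_\ell)_+\le\sigma .$$

*Proof.* For large $k$, a block contains on average at most 3 individuals of each type. Uniformly for $y=i/d\in[1/3,1]$,

$$\mathbb Ee^{-\lambda\xi_i}=\frac{(1+1/y)^\lambda}{1+2\lambda/(1+y)}+o(1).$$

The $\lambda$-derivative of the fraction at 0 is $\log(1+1/y)-2/(1+y)$. This decreases on $[1/3,1]$, so it is at most $\log4-3/2<0$. Hence, for small fixed $\lambda$ and large $k$, we have $\mathbb Ee^{-\lambda\xi_i}\le1-c$ for all $i>d/3$.

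The potential increases while the type stays constant. The number of individuals of a given type is independent of the earlier increments. So $\hat{\mathbb E}A_j\le3\sum_{m\ge0}(1-c)^m\le C$.

By the Markov property, $\hat{\mathbb E}B_j\le3\sum_{\ell\le d/3}\mathbb Ee^{\lambda R_\ell}$. Using $\ell!\le e\ell(\ell/e)^\ell$, for $\ell\le d/3$ we have

$$\mathbb Ee^{\lambda R_\ell}\le\Big(\frac{\ell!}{x^\ell}\Big)^\lambda\Big(1-\lambda\frac{x+b}x\Big)^{-\ell}\le e\ell\Big(\frac{(3e)^{-\lambda}}{1-2\lambda}+o(1)\Big)^\ell .$$

Since $\log(3e)>2$, the last expression is at most $e\ell(1-c)^\ell$ for small fixed $\lambda$ and large $k$. The middle expression tends to 0 for each fixed $\ell$. By dominated convergence, the sum tends to 0.

Jensen's inequality now gives $\mathbb ER_\ell\le0$ for $\ell\le d/3$, and $\mathbb E\xi_i\ge0$ for $i>d/3$. Since $\mathbb ER_d=0$, we have $\mathbb ER_\ell\le0$ for every $\ell$. The last claim follows from $\operatorname{Var}R_\ell\le\sigma^2$. ∎

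**Lemma 7.** Let $k$ be large and $z\le\sigma$. If $F\in[0,1]$ depends only on the steps in one part of block $j$, then

$$\nu[F;\mathcal G]\le C\min(j,N+1-j)^{1/2}\,(\hat{\mathbb E}F)^{1/2}.$$

*Proof.* Suppose $N=1$. The increment over the other part is independent of $F$ and has density at most $C/\sigma$. So $\nu[F]\le C\hat{\mathbb E}F$.

Suppose $N\ge2$ and $j\le(N+1)/2$. Condition on the first $j$ blocks and apply Lemma 4 to the remaining $N-j\ge N/4$. This gives
$$\nu[F;\mathcal G]\le C\,\hat{\mathbb E}[F(1+|Y_j|/\sigma)].$$
By (6), $\hat{\mathbb E}Y_j^2\le Cj\sigma^2$. Now apply Cauchy–Schwarz.

Suppose $j>(N+1)/2$. Condition on the steps in blocks $j,\dots,N$, and put $\Delta=Y_N-Y_{j-1}$. Then

$$\nu[F;\mathcal G]\le e^a\,\hat{\mathbb E}\Big[F\int_{-\infty}^0e^vK_{j-1}(z,v-\Delta)\,dv\Big]\le C\,\hat{\mathbb E}[F(1+|\Delta|/\sigma)].$$

Since $\hat{\mathbb E}\Delta^2\le C(N+1-j)\sigma^2$, Cauchy–Schwarz applies again. ∎

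**Proposition 8.** For all fixed $r\ge0$ and $z\ge0$,

$$\limsup_{k\to\infty}\ \sup_{N\ge1}\,|e^zp(z)-1|\le Ce^{-\lambda z/2},$$

where $C$ depends on neither $r$ nor $z$.

*Proof.* All limits are as $k\to\infty$, uniformly in $N$. By Proposition 5, $p(z)=\mathbb P(\mathcal N\ge1)+o(1)$. Also

$$\mathbb E\mathcal N-\mathbb E[\mathcal N;\mathcal N\ge2]\le\mathbb P(\mathcal N\ge1)\le\mathbb E\mathcal N .$$

It therefore suffices to show that $\nu(\mathcal G)\to1$ and that $e^z\mathbb E[\mathcal N;\mathcal N\ge2]\le Ce^{-\lambda z/2}+o(1)$.

**Step 1: $\nu(\mathcal G)\to1$.** First let $r=0$. Let $\mathcal L$ be the event that, for $0<j<N$, the point $(j,Y_j)$ lies above the chord from $(0,z)$ to $(N,Y_N)$. The increments are i.i.d. with a density. Almost surely exactly one of their $N$ cyclic shifts satisfies $\mathcal L$, so $\hat{\mathbb P}(\mathcal L\mid Y_N)=1/N$.

Let $f_N$ be the density of a sum of $N$ copies of $R_d$. By (6), $a=o(\sigma\sqrt N)$. For fixed $L$, the local limit theorem gives

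$$\nu(\mathcal L,\ Y_N\ge-L)=\sigma\sqrt{2\pi N}\int_{-L}^0e^vf_N(v+a-z)\,dv\to1-e^{-L}.$$

On $\{-L\le Y_N\le0\}$, the events $\mathcal G$ and $\mathcal L$ can differ only if $\underline Y\in[-L,z]$. By (9), this has $\nu$-measure $o(1)$. Use (8) and let $L\to\infty$.

Now let $r>0$. If $N=1$, apply the local limit theorem directly. If $N\ge2$, conditioning on the first block gives $\nu(\mathcal G)=\mathbb E\Lambda(R_{d-r})$. Here $\Lambda$ does not depend on $r$, and $0\le\Lambda(s)\le C(1+|s|/\sigma)$ by Lemma 4. The variables $R_{d-r}/\sigma$ and $R_d/\sigma$ have bounded second moments, and their total variation distance tends to 0. Hence $\mathbb E\Lambda(R_{d-r})-\mathbb E\Lambda(R_d)\to0$.

**Step 2: good lines stay far from the barrier.** Put $L_j=\sigma^{1/2}j_*^{1/10}$. By Lemma 4,

$$\begin{aligned}\sum_{0<j<N}\nu(\mathcal G,\ Y_j\le L_j)&=\sum_je^a\int_0^{L_j}K_j(z,y)\int_{-\infty}^0e^vK_{N-j}(y,v)\,dv\,dy\\&\le C\sum_j\frac{L_j}\sigma\Big(1+\frac{L_j}\sigma\Big)^2j_*^{-3/2}\le C\sigma^{-1/2}.\end{aligned}\tag{10}$$

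**Step 3: a good founder is usually unique.** Let $w$ be a spine individual of type $\ell$ in block $j\le N$. Let $\Psi(w)$ be the expected number of good descendants of an ordinary individual with the same line as $w$. By (4) and (S),

$$e^z\,\mathbb E[\mathcal N;\mathcal N\ge2]\le\nu[1\wedge\Sigma;\ \mathcal G],\qquad\text{where }\ \Sigma=\sum_w\big(1\wedge\Psi(w)\big).\tag{11}$$

Write $y_w=V(w)-j\mu$. If $j<N$, then (4) and Lemmas 4 and 6 give

$$\Psi(w)\le e^{a-V(w)}\,\mathbb E\int_{-\infty}^0e^vK_{N-j}(y_w+R_\ell,v)\,dv\le\frac{Ce^{a-V(w)}(1+(y_w)_+)}{\sigma(N-j)^{3/2}} .\tag{12}$$

Since $a-V(w)=(N-j)\mu-y_w$, the last bound in (6) yields $\Psi(w)\le C(1+(y_w)_+)e^{-y_w}$. If $j=N$, then (4) gives $\Psi(w)\le e^{-y_w}$ directly. In all cases,

$$1\wedge\Psi(w)\le Ce^{-\lambda y_w}.$$

In the first part of block 1 we use a better bound, $\Psi(w)\le C(1+V(w)_+)e^{-V(w)}$. For $N\ge2$ it follows from (12). For $N=1$ it follows from (4), because $R_\ell$ has density at most $C/\sigma$ when $\ell>d/3$. So for these individuals $1\wedge\Psi(w)\le Ce^{-\lambda V(w)}$.

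Summing over the spine,

$$\Sigma\le C\Big(e^{-\lambda z}A_1+\sum_{0<j<N}e^{-\lambda Y_j}\big(B_j+e^{\lambda\mu}A_{j+1}\big)+e^{-\lambda Y_N}B_N\Big).$$

Discard the events in (8) and (10), so that $Y_N>-L$ and $Y_j>L_j$ for $0<j<N$. Use the subadditivity of $s\mapsto1\wedge s$, and apply Lemmas 6 and 7 to each term. The right side of (11) is then at most

$$C\Big(e^{-L}+\sigma^{-1/2}+e^{-\lambda z/2}+e^{\lambda\mu/2}\sum_{0<j<N}j_*^{1/2}e^{-\lambda L_j/2}+\big(e^{\lambda L}\hat{\mathbb E}B_N\big)^{1/2}\Big).$$

The fourth term tends to 0 because $e^\mu\le C\sigma$ and $L_j=\sigma^{1/2}j_*^{1/10}$. The second and fifth also tend to 0. Finally let $L\to\infty$. ∎

## 6. Limit laws for the first birth times

### 6.1 Large k

Put $\Phi(s)=1-\mathbb E\exp(-e^{2s}W)$.

**Proposition 9.** We have $\mathbb P(W>0)>0$. For every real $s$,

$$\lim_{k\to\infty}\ \sup_{N\ge1}\,|\mathbb P(T_N\le\beta_N+s)-\Phi(s)|=0 .$$

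*Proof.* Put $\varepsilon=\lambda/2$. Recall that $\theta\to2$ and $\delta_r\to r\log2$. Whenever $y=2^re^{2s}<1$, Proposition 8 and monotonicity in $z$ give

$$\limsup_{k\to\infty}\ \sup_N\big|\mathbb P(T_N^{(d-r)}\le\beta_N+s)-y\big|\le Cy^{1+\varepsilon}.\tag{13}$$

For $y\ge1$ this bound is trivial.

Fix a time $t$ and start from an ancestor of type $d$. As $k\to\infty$, the genealogy up to time $t$ converges in total variation to the Yule tree. W.h.p. all these births use lowering slots, so an individual $v$ has type $d-|v|$.

By memorylessness, the individuals present at time $t$ start independent new processes. In the Apollonian model, however, their used slots are missing. Restore these slots with independent clocks. This changes the first generation-$N$ birth time in the new process of $v$ only if that birth descends from a restored slot. By symmetry among the $d-|v|$ lowering slots, this has probability $o(1)$, uniformly in $N$.

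Apply (13) to each new process, with $y_v=2^{|v|}e^{2(s-t)}$. Since $\sum_vy_v=e^{2s}W_t$, we obtain

$$\limsup_{k\to\infty}\ \sup_N\big|\mathbb P(T_N>\beta_N+s)-\mathbb E\exp(-e^{2s}W_t)\big|\le C\,\mathbb E\sum_vy_v^{1+\varepsilon}.$$

In the Yule tree at time $t$, $\mathbb E\sum_vu^{|v|}=e^{ut}$. So the right side equals
$$Ce^{2s(1+\varepsilon)}\exp\big(2(2^\varepsilon-1-\varepsilon)t\big),$$
which tends to 0 as $t\to\infty$. This proves the limit.

Finally, (13) with $r=0$ gives $\Phi(s)\sim e^{2s}$ as $s\to-\infty$. Hence $W$ is not almost surely 0. ∎

### 6.2 Fixed k

We use the following result.

**Aïdékon's theorem** ([3, Theorem 1.1 and Proposition 1.3], with the martingale facts recalled there). Consider a non-lattice supercritical branching random walk started at 0 that survives almost surely. Infinitely many children are allowed. Suppose that, with sums over the first generation,

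$$\mathbb E\sum e^{-V}=1,\qquad\mathbb E\sum Ve^{-V}=0,\qquad\mathbb E\sum V^2e^{-V}<\infty .$$

Suppose also that $X=\sum(1+V_+)e^{-V}$ has a finite second moment; this is stronger than the moment assumption in [3]. Then, almost surely,
$$\sum_{|u|=j}e^{-V(u)}\to0,\qquad \sum_{|u|=j}V(u)e^{-V(u)}\to\mathcal D\in(0,\infty).$$
Moreover, for some $C^*>0$, the minimum $M_N$ in generation $N$ satisfies

$$\mathbb P\big(M_N>\tfrac32\log N+y\big)\to\varphi(y):=\mathbb Ee^{-C^*e^y\mathcal D},$$

and $1-\varphi(-z)\sim C^*ze^{-z}$ as $z\to\infty$.

The founders descending from a type-$d$ ancestor with $z=0$ form such a walk, and $M_N=\theta(T_N-\gamma N)$. Indeed, every founder has infinitely many next-generation founders, and their intensity has a density. The three displayed conditions follow from (4) and the moments of $R_d$.

To check the condition on $X$, let $J$ be the number of individuals in block 1. All potentials up to $w_1$ are at least $-\theta\gamma$. So by (4) and (S), given the spine, each of these individuals contributes at most a constant $C_k$ to the mean of $X$. Hence
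$$\mathbb EX^2\le C_k\,\hat{\mathbb E}[(1+|V(w_1)|)(1+J)]<\infty.$$

Let $M_{N,i}$ and $\mathcal D_i$ be the minimum and the martingale limit for the family of the $i$-th level-2 founder in the graph.

**Lemma 10.** Fix $k$ and $I$. Let $y_{N,i}$ be random variables, depending arbitrarily on the whole process, that converge in probability to finite limits $y_i$ as $N\to\infty$. Then

$$\mathbb P\big(M_{N,i}>\tfrac32\log N+y_{N,i}\ \text{ for all }i\le I\big)\to\mathbb E\exp\Big(-C^*\sum_{i\le I}e^{y_i}\mathcal D_i\Big).$$

*Proof.* Let $\mathcal F_j$ record the process without the strict descendants of the founders of level $j+2$. These $\sigma$-fields increase and generate the whole process.

First suppose that $y_{N,i}=y_i$ is $\mathcal F_{j_0}$-measurable. For $j\ge j_0$, the conditional probability given $\mathcal F_j$ tends, as $N\to\infty$, to
$$\prod_{i\le I}\prod_u\varphi(y_i-V(u)).$$
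Here $u$ runs over generation $j$ of family $i$, and potentials are measured within that family. Passing to the limit in the infinite product is justified by Proposition 5 and the finiteness of $\sum_u(1+V(u)_+)e^{-V(u)}$.

As $j\to\infty$, we have $\min_uV(u)\to\infty$ almost surely. Therefore

$$-\sum_u\log\varphi(y_i-V(u))\sim C^*e^{y_i}\sum_u(V(u)-y_i)e^{-V(u)}\to C^*e^{y_i}\mathcal D_i .$$

Bounded convergence proves this case. In general, approximate the $y_i$ in probability by $\mathcal F_{j_0}$-measurable variables. Then use the monotonicity of the event and the continuity of the limit in the $y_i$. ∎

### 6.3 A uniform lower bound

We have

$$\mathbb P(T_N\le\beta_N)\ge c\qquad\text{for all }k\text{ and all }N\ge0.\tag{14}$$

For large $k$ this follows from Proposition 9. For each remaining $k$ and large $N$, it follows from Aïdékon's theorem. In each of the finitely many other cases the probability is positive.

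## 7. Proofs of the main results

Put $N=h-2$, so that $\log n_h=\log k+\beta_N$. By (4) with a type-1 ancestor, the points $s_i$ have mean measure
$$b^{-1}e^{(1-1/b)s}\,ds\le2e^{s-\log k}\,ds\qquad(s>0).$$

Let $q(u)=\sup_{k,N}\mathbb P(T_N\le\beta_N-u)$. Proposition 5 and $\inf_k\theta>1$ give $\int_{\mathbb R}e^uq(u)\,du<\infty$. A first moment bound therefore yields, for all real $y$,

$$\mathbb P\big(\min_i(s_i+T_{N,i})\le\log n_h+y\big)\le2e^y\int_{\mathbb R}e^uq(u)\,du\le Ce^y .\tag{15}$$

The expected number of $s_i$ below $\log k+L$ is at most $2e^L$. So, in the same way,

$$\mathbb P\big(\min_{i>I}(s_i+T_{N,i})\le\log n_h+y\big)\le\frac{2e^L}I+2e^y\int_{L-y}^\infty e^uq(u)\,du .\tag{16}$$

By (16) and (3), when $n/n_h$ is bounded we may restrict (2) to $i\le I$. The error tends to 0 as $I\to\infty$, uniformly in $k$ and $h$.

### Proof of Theorem 1(a)

For the first bound, we may assume $y=\log(n_h/n)>0$. By (2), (3) and (15),

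$$\mathbb P(H_n\ge h)\le\mathbb P(t_n>\log n+y/2)+Ce^{-y/2}\le Ce^{-y/4}.$$

For the second bound, we may assume that $y=\log(n/n_h)$ is large. Put $m=\lceil ke^{y/8}\rceil$, and apply (3) with $\alpha=1$ and with $\alpha=1-1/b\ge1/2$. Except with probability $Ce^{-cy}$, we have $t_n\ge\log n-y/4$, and the first $m$ level-1 individuals are born by time $\log k+y/2+C$.

Call one of these $m$ individuals *successful* if the first child from its lowering slot is born within one time unit of its own birth, and that child's family reaches level $h$ within a further time $\beta_N$. Successes are independent, and by (14) each has probability at least $c/k$. By Chebyshev's inequality, there are at least two successes except with probability $Ce^{-y/8}$.

On these events, two different level-2 founders have families that reach level $h$ by time $\log n_h+y/2+C\le t_n$. Every edge leaving such a family ends in the base of its founder, which consists of level-1 vertices. A path between the two level-$h$ vertices therefore has length at least $2(h-1)$. ∎

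### Proof of Theorem 1(b)

Let $\zeta=\lim(t_n-\log n)$, which exists by (3), and set

$$Z_k=C^*\sigma\sqrt{2\pi}\;k^\theta e^{\theta\zeta}\sum_{i\ge1}e^{-\theta s_i}\mathcal D_i>0 .$$

Suppose $n\to\infty$ and $n/n_h\to y\in(0,\infty)$, so that $N\to\infty$. The event $s_i+T_{N,i}>t_n$ says that $M_{N,i}-\frac32\log N$ exceeds

$$\theta(t_n-s_i-\gamma N)-\tfrac32\log N .$$

This threshold converges almost surely to $\theta(\zeta+\log(ky)-s_i)+\log(\sigma\sqrt{2\pi})$. By (2), Lemma 10 and (16),

$$\mathbb P(H_n<h)\to\mathbb E\exp(-Z_ky^\theta).$$

By part (a), this limit is at least $1-Cy^c$. Letting $y\to0$ shows that $Z_k<\infty$ almost surely. The cases $n/n_h\to0$ and $n/n_h\to\infty$ follow from (a). Passing to subsequences gives the uniformity in $h$. ∎

### Proof of Theorem 1(c)

Since $\mathbb EW\le1$ and $\mathbb P(W>0)>0$, we have $0<\kappa<\infty$. By (a) and a subsequence argument, it suffices to treat $k\to\infty$ with $h\ge3$ and $n/n_h\to y\in(0,\infty)$.

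Let $m_i$ be the number of level-1 individuals at time $s_i$. Suppose there are $m$ level-1 individuals and $j$ level-2 founders. The next child of a level-1 parent is a founder with probability

$$\frac1k\quad\text{($k$-tree)},\qquad\frac{m-j}{(k-1)m+1-j}\quad\text{(Apollonian network)}.$$

This is always at most $1/b$. It equals $(1+o(1))/k$ uniformly for $m\ge\sqrt k$ and bounded $j$. Hence $(m_i/k)_{i\le I}$ converges in law to the first $I$ points $(\Gamma_i)_{i\le I}$ of a unit-rate Poisson process.

W.h.p. the first $u=\lceil\sqrt k\rceil$ individuals all have level 1. Apply the last statement of (3), from size $u$, to both the total and the level-1 populations. Since $(\log k)/b\to0$, for each fixed $i$ we get

$$t_n-s_i=\log(n/m_i)+o_{\mathbb P}(1)=\beta_N+\log(yk/m_i)+o_{\mathbb P}(1).$$

The $T_{N,i}$ are independent of the $m_i$, and $\Phi$ is continuous. So (2), Proposition 9 and (16) give

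$$\mathbb P(H_n<h)\to\mathbb E\prod_{i\ge1}\big(1-\Phi(\log(y/\Gamma_i))\big)=\exp\Big(-\mathbb E\int_0^\infty\big(1-e^{-Wy^2/v^2}\big)\,dv\Big).$$

The integral equals $y\sqrt{\pi W}$, so the limit is $e^{-\kappa y}$. ∎

### Proof of Corollary 2

Consecutive values of $\log n_h$ differ by at least $\gamma\ge ck$. Hence
$$\log(n_{h_*+1+j}/n)\ge\gamma(j+\tfrac12),$$
and, whenever $h_*-1-j\ge2$,
$$\log(n/n_{h_*-1-j})\ge\gamma(j+\tfrac12).$$
If $h_*-1-j\le1$, the lower bounds in the corollary are trivial. Theorem 1(a) and $D_n\le2H_n$ now give the probability bound, and the moment bounds follow.

Item 1 follows by inverting the formula for $n_h$. Item 2 follows from Theorem 1(a) and Lemma 3, which gives $\log n_h=(1+o(1))(h-2)k\log2$ as $k\to\infty$, uniformly in $h\ge3$. ∎

## References

1. L. Addario-Berry and K. Ford, Poisson–Dirichlet branching random walks, *Ann. Appl. Probab.* 23 (2013).
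2. L. Addario-Berry and B. Reed, Minima in branching random walks, *Ann. Probab.* 37 (2009).
3. E. Aïdékon, Convergence in law of the minimum of a branching random walk, *Ann. Probab.* 41 (2013); arXiv:1101.1810.
4. E. Aïdékon and Z. Shi, The Seneta–Heyde scaling for the branching random walk, *Ann. Probab.* 42 (2014).
5. M. Bagnoli and T. Bergstrom, Log-concave probability and its applications, *Econom. Theory* 26 (2005).
6. M. A. Belloum, A generalized model interpolating between the random energy model and the branching random walk, arXiv:2101.09502.
7. C. Cooper, A. Frieze and R. Uehara, The height of random $k$-trees and related branching processes, arXiv:1309.4342.
8. P.-A. Corre, Oscillations in the height of the Yule tree and application to the binary search tree, arXiv:1411.4270.
9. M. Cule and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, *Electron. J. Stat.* 4 (2010).
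10. D. Denisov, A. Sakhanenko and V. Wachtel, First-passage times for random walks with nonidentically distributed increments, *Ann. Probab.* 46 (2018).
11. E. Ebrahimzadeh, L. Farczadi, P. Gao, A. Mehrabian, C. M. Sato, N. Wormald and J. Zung, On the longest paths and the diameter in random Apollonian networks, arXiv:1303.5213.
12. N. Kistler and M. A. Schmidt, From Derrida's random energy model to branching random walks: from 1 to 3, arXiv:1503.04064.
13. I. Kolossváry, J. Komjáthy and L. Vágó, Degrees and distances in random and evolving Apollonian networks, *Adv. Appl. Probab.* 48 (2016); arXiv:1310.3864.
14. L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007).
15. R. Lyons, A simple path to Biggins' martingale convergence for branching random walk, in *Classical and Modern Branching Processes*, Springer, 1997.
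16. M. Pain and D. Sénizergues, Correction terms for the height of weighted recursive trees, arXiv:2101.01156.
17. B. Pittel, Note on the heights of random recursive trees and random $m$-ary search trees, *Random Structures Algorithms* 5 (1994).
18. S. Zhang, Height and diameter of split trees with an application to Plancherel trees, arXiv:2604.25877 (2026).
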